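\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\hf}{\widehat f}
\newcommand{\hp}{\widehat\psi}

\title{Denoising Signals of Unknown Local Structure:\\
a Short Proof of the Regression Risk Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juditsky and Nemirovski showed that locally well-filtered functions, observed
in Gaussian noise on a regular grid, can be recovered adaptively in every grid
$\ell_q$-norm at the rates known for Sobolev balls. We give a short,
self-contained proof of their theorem, for the same estimate and the whole range
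of parameters. The covering construction at the center of the original proof is
replaced by a sharp integral inequality, which follows from Tonelli's theorem and
one change of variables. The oracle inequality which the original proof imports
from a companion paper is proved here as well. The argument also removes one
hypothesis of the theorem and gives an explicit constant which does not depend on
the integrability index of the class.
\end{abstract}

\section{Introduction}

Let $f$ be a complex-valued function on $[0,1]^d$, observed at the $n$ nodes of a
grid with step $m^{-1}$:
\begin{equation}\label{model}
y_\tau=f(m^{-1}\tau)+\sigma\epsilon_\tau,\qquad \tau\in\{0,\dots,m\}^d .
\end{equation}
Here $\sigma>0$ is known, and the real and imaginary parts of the $\epsilon_\tau$
are independent $\mathcal N(0,1)$ variables. The values of $f$ on the grid are to
be estimated.

When $f$ is smooth, one can fit a polynomial in a window around each point and
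choose the window by Lepskii's rule \cite{L}. Such local choices of the window
adapt to inhomogeneous smoothness \cite{LMS,GN1,SF}. When $f$ oscillates with
unknown frequencies, the filter has to be learned from the data too. This was done
for univariate signals obeying differential inequalities in \cite{N92,GN2}, and
for general \emph{well-filtered} signals by Juditsky and Nemirovski
\cite{JN1,JN2}. The main theorem of \cite{JN2} bounds the $\ell_q$-risk of the
resulting estimate for all $1\le q\le\infty$. Later work \cite{HJNO15,HJNO18,O}
has sharpened the theory of data-driven filters, but we know of no other proof of
that theorem.

The proof in \cite{JN2} has three parts. The error in a fixed window is bounded by
quoting the main theorem of \cite{JN1}. Lepskii's rule is shown to do as well as
an ideal window. Finally, the resulting pointwise bounds are summed over the grid.
The last part is the longest. As for Sobolev balls in \cite[Chapter 3]{SF}, one
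extracts disjoint windows greedily, partitions the grid accordingly, bounds the
window size in each piece by the distance to a selected point, and compares the
sums with radial integrals. Infinite exponents are then reached by two passages to
the limit.

Our contribution is to remove this construction. The summation reduces to the
inequality
\[
\int_{\bR^d}H(u)^{-b-d}\,du\le\Big(1+\frac db\Big)\nu(\bR^d),\qquad
H(u)=\sup\{h>0:\ h^b\nu(B_h(u))\le1\},
\]
where $\nu$ is a finite measure, $b>0$, and $B_h(u)$ is the cube with center $u$
and edge $h$. It is proved by exchanging the order of integration and noting that
the dilates of a cube about one of its own points are nested. All exponents,
including the critical and the infinite ones, are then treated in one computation.

The ideas in the first two parts are not ours. The fixed-window bound rests on the
autoconvolution argument of \cite{JN1}; see also \cite{N92,GN2,HJNO15}. As in
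\cite{HJNO18}, we split the signal into an exactly reproduced part and a
remainder. Counting the remainder as noise makes the proof short and dispenses
with the transfer lemma of \cite{JN2}. The analysis of the selection rule is the
standard one \cite{L,LMS,GN1}. We give both proofs in full, so no result of the
cited papers is used.

Sections 2 and 3 recall the problem and the estimate, and Section 4 states the
theorem and the integral inequality. The proofs are in the Appendix.

\section{Nonparametric regression problem}

Let $m\ge2$, $n=(m+1)^d$ and $\Gamma_n=m^{-1}\{0,\dots,m\}^d$.\footnote{For $m=1$
there are no interior nodes and nothing to estimate. In \cite{JN2}, $n$ is defined
as $(m+1)^d$ and is later also written as $m^d$. We follow the definition; the
difference affects only constants depending on $d$.} We write
\[
f_\tau=f(m^{-1}\tau),\qquad \hs=\sigma\sqrt{\frac{\ln n}{n}},\qquad
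|u|=\max_i|u_i|\quad(u\in\bR^d).
\]
For a set $B$, let $\bZ(B)=\{\tau\in\bZ^d:m^{-1}\tau\in B\}$, let
$\|\cdot\|_{p,B}$ be the norm of $L_p(B)$, and let
\[
|f|_{q,B}=\Big(m^{-d}\sum_{\tau\in\bZ(B)}|f_\tau|^q\Big)^{1/q},
\]
with the maximum in the case $q=\infty$. All cubes have edges parallel to the
axes. The edge of a cube $B$ is $D(B)$, and for $\gamma\in(0,1)$ the concentric
closed cube with edge $\gamma D(B)$ is $B_\gamma$.

For $x\in\bR^d$ put $B_h(x)=\{u:|u-x|<h/2\}$. If $x\in\Gamma_n$ and
$B_h(x)\subset[0,1]^d$, we call $B_h(x)$ an \emph{admissible window}. Let $T_h$ be
the largest integer $T\ge0$ with $8T<mh$. For $x=m^{-1}t$, this is the largest $T$
such that $\bZ(B_h(x))$ contains $\{\tau:|\tau-t|\le4T\}$.

\subsection{Classes of locally well-filtered signals}

A \emph{field} is a complex-valued function on $\bZ^d$, and $|\cdot|_p$ is its
$\ell_p$-norm. The fields vanishing for $|\tau|>T$ form the space $C_T(\bZ^d)$ of
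\emph{filters} of order at most $T$. Convolution is
$(g*v)_\tau=\sum_jg_jv_{\tau-j}$, and its unit is denoted by $1$. Following
\cite{JN1}, we write $\phi\in\mathbf S^t_{3T}(0,\rho,T)$ if some
$g\in C_T(\bZ^d)$ satisfies
\begin{equation}\label{wf}
|g|_2\le\rho(2T+1)^{-d/2},\qquad (g*\phi)_\tau=\phi_\tau\quad
\text{for }|\tau-t|\le3T.
\end{equation}

\begin{defn}[\cite{JN2}]
Fix a cube $B\subset[0,1]^d$, an integer $k\ge1$, and $\rho\ge1$, $R\ge0$,
$p\in(d,\infty]$. A continuous function $f$ on $[0,1]^d$ belongs to
$\mathbf F^{k,\rho,p}(B,R)$ if there is $F\ge0$ with $\|F\|_{p,B}\le R$ and the
following property. Whenever $x=m^{-1}t\in\Gamma_n$ and $B_h(x)\subset B$, some
$\phi\in\mathbf S^t_{3T_h}(0,\rho,T_h)$ satisfies
$|f_\tau-\phi_\tau|\le h^{k-d/p}\|F\|_{p,B_h(x)}$ for all $\tau\in\bZ(B_h(x))$.
\end{defn}

For $\mu\ge1$, the approximation error in an admissible window is
\[
\Phi_\mu(f,B_h(x))=\inf\Big\{\max_{\tau\in\bZ(B_h(x))}|f_\tau-\phi_\tau|:\
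\phi\in\mathbf S^t_{3T_h}(0,\mu,T_h)\Big\}.
\]
It is zero when $h\le m^{-1}$, because then $T_h=0$ and every field satisfies
\eqref{wf} with $g=1$. For $f\in\mathbf F^{k,\rho,p}(B,R)$ and $\rho\le\mu$, the
definition gives
\begin{equation}\label{bias}
\Phi_\mu(f,B_h(x))\le h^{k-d/p}\|F\|_{p,B_h(x)}
\qquad(x\in\Gamma_n,\ B_h(x)\subset B).
\end{equation}

\subsection{Accuracy measures}

For $\gamma\in(0,1)$ and $q\in[1,\infty]$, the risk of an estimate $\hf_n$ on
$\mathbf F=\mathbf F^{k,\rho,p}(B,R)$ is
\[
\widehat{\mathbf R}_q(\hf_n;\mathbf F)=\sup_{f\in\mathbf F}
\Big(E\,|\hf_n-f|_{q,B_\gamma}^2\Big)^{1/2}.
\]

\section{Estimator construction}

The estimate below is the one of \cite{JN2}. It uses an upper bound $\mu\ge1$ on
$\rho$ and no other information about the class.

\subsection{Preliminaries}

For each cube with vertices in $\Gamma_n$, single nodes included, take the unitary
discrete Fourier transform of the restriction of $\epsilon$ to that cube. Let
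$\Theta$ be the largest modulus of all the coefficients so obtained. There are at
most $n^2$ cubes, hence at most $n^3$ coefficients. Each has the law of
$\epsilon_0$, for which $\Prob\{|\epsilon_0|>w\}=e^{-w^2/2}$ and
$E|\epsilon_0|^4=8$. Thus $\Prob\{\Theta>w\}\le n^3e^{-w^2/2}$ and
$E\Theta^4\le8n^3$. Fix any $\omega\ge1$ such that
\begin{equation}\label{omega}
\Prob\{\Theta>\omega\sqrt{\ln n}\}\le n^{-4(\mu+1)};
\end{equation}
for instance, $\omega=\sqrt{8\mu+14}$ will do. Set
\[
S_n(h)=\omega\hs h^{-d/2},\qquad
\xi=\sigma\Theta\,\one\{\Theta>\omega\sqrt{\ln n}\}.
\]
By the Cauchy--Schwarz inequality and since $n\ge3$,
\begin{equation}\label{xi}
E\xi^2\le\sigma^2(8n^3\cdot n^{-8})^{1/2}\le\sigma^2/n\le\hs^2 .
\end{equation}

\subsection{Building blocks: window estimates}

Let $B_h(x)$ be admissible, $x=m^{-1}t$, $T=T_h$ and $N=(4T+1)^d$. For a field $v$
put
\[
\widetilde v(\zeta)=N^{-1/2}\sum_{|\tau|\le2T}v_\tau
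\zeta_1^{\tau_1}\cdots\zeta_d^{\tau_d},
\]
where each $\zeta_i$ runs through the solutions of $\zeta_i^{4T+1}=1$. Let
$|v|_p^*$ be the $\ell_p$-norm of $\widetilde v$.

The window estimate is given by Algorithm A of \cite{JN1}. If $T=0$, it is
$\hf^h_n(x)=y_t$. Otherwise it is $\hf^h_n(x)=(\hp*y)_t$, where $\hp$ is any
measurably chosen solution of
\begin{equation}\label{opt}
\min\Big\{\big|((1-\psi)*y)_{t+\cdot}\big|^*_\infty:\
\psi\in C_{2T}(\bZ^d),\ |\psi|_1^*\le\kappa\Big\},\qquad
\kappa=\frac{2^{d/2}\mu^2}{(2T+1)^{d/2}}.
\end{equation}
Only the observations with $|\tau-t|\le4T$ enter this problem.

\begin{lem}\label{window}
There is $C_1=C_1(\mu,d)\ge1$ such that for every $f$, every admissible window and
every realization of the noise,
\begin{equation}\label{win}
|\hf^h_n(x)-f(x)|\le
C_1\Big[\Phi_\mu(f,B_h(x))+\frac{\sigma\Theta}{\sqrt{nh^d}}\Big].
\end{equation}
One can take $C_1=4^d(A+1)(2A+1)$, where $A=2^d\mu^2$.
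\end{lem}

The values of $\omega$ and $C_1$ are left unspecified in \cite{JN2}. Everything
below holds for any constants satisfying \eqref{omega} and
\eqref{win}.\footnote{Such constants are automatically at least $1$. For $\omega$,
use $\Theta\ge|\epsilon_0|$. For $C_1$, take $f=0$, $h=m^{-1}$ and a noise
supported at $t$.}

\subsection{The adaptive estimate}

Let $x\in\Gamma_n\cap(0,1)^d$. An admissible window $B_h(x)$ is \emph{normal} if
\[
|\hf^{h'}_n(x)-\hf^h_n(x)|\le4C_1S_n(h')\qquad\text{for all }0<h'\le h .
\]
The window with $h=m^{-1}$ is normal. On each interval $8T<mh\le8(T+1)$, neither
the estimate nor normality depends on the admissible $h$. So there is a largest
normal window, and its edge $h^+(x)$ is at least $m^{-1}$. The \emph{adaptive
estimate} is
\[
\hf_n(x)=\hf_n^{h^+(x)}(x).
\]

\begin{lem}\label{lepski}
Let $B_h(x)$ be admissible, and let $\Phi_\mu(f,B_{h'}(x))\le S_n(h')$ for all
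$0<h'\le h$. Then, for every realization of the noise,
\[
|\hf_n(x)-f(x)|\le6C_1\,[S_n(h)+\xi].
\]
\end{lem}

\section{Main result}

\begin{thm}\label{main}
Let $\gamma\in(0,1)$ and $\mathbf F=\mathbf F^{k,\rho,p}(B,R)$, where $\rho\le\mu$,
$p\in(d,\infty]$ and $D=D(B)\ge m^{-1}$. Put
\[
a=k+\frac d2-\frac dp,\qquad q_*=\frac{(2k+d)p}{d},\qquad
P=30\,C_1\omega\Big(\frac8{1-\gamma}\Big)^{d/2},
\]
and assume that
\begin{equation}\label{large}
R/\hs\ge D^{-a}.
\end{equation}
Then for every $q\in[1,\infty]$,
\begin{equation}\label{bound}
\widehat{\mathbf R}_q(\hf_n;\mathbf F)\le
PR\Big(\frac{\sigma^2\ln n}{R^2n}\Big)^{\beta}D^{d\lambda},
\end{equation}
where
\[
(\beta,\lambda)=
\begin{cases}
\Big(\dfrac k{2k+d},\ \dfrac1q-\dfrac d{(2k+d)p}\Big),& q\le q_*,\\[3mm]
\Big(\dfrac{k+d/q-d/p}{2k+d-2d/p},\ 0\Big),& q>q_*.
\end{cases}
\]
\end{thm}

The main theorem of \cite{JN2} asserts \eqref{bound} under the condition
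$P^{-1}n^{a/d}\ge R/\hs\ge PD^{-a}$, for some $P\ge1$ which depends on
$\mu,d,p,\gamma$ and is nonincreasing in $p$. That condition implies
\eqref{large}, and our $P$ depends on $\mu,d,\gamma$ only. So Theorem~\ref{main}
contains the original statement and shows that the upper restriction on $R/\hs$ is
not needed.

The passage from Lemma~\ref{lepski} to Theorem~\ref{main} is made by the following
inequality.

\begin{lem}\label{key}
Let $\nu$ be a finite positive Borel measure on $\bR^d$, let $b>0$, and let
$H(u)=\sup\{h>0:h^b\nu(B_h(u))\le1\}\in(0,\infty]$. Then
\[
\int_{\bR^d}H(u)^{-b-d}\,du\le\Big(1+\frac db\Big)\,\nu(\bR^d).
\]
\end{lem}

\noindent\textbf{Remark.}
The constant is sharp: for the unit mass at the origin, $H(u)=\max\{1,2|u|\}$ and
equality holds. It would not be enough to bound $H^{-b-d}$ by the
Hardy--Littlewood maximal function of $\nu$, which is not integrable. This matters
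at the critical exponent $q=q_*$.

For $d=b=1$, the function $H^{-2}$ is known in spectral theory as Otelbaev's
function \cite{FN,FRN}; see \cite{NR} for a multidimensional version. With an
unspecified constant, Lemma~\ref{key} should not be considered new. It is in
substance what the covering argument of \cite{SF,JN2} establishes, and for $d=b=1$
it also follows from the Lieb--Thirring estimates discussed in \cite{FRN}. We have
not found the sharp constant, or the proof given below, in the literature.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Proof of Lemma \ref{window}}

The maximality of $T$ gives $mh\le8(T+1)\le8(4T+1)$, so that
$nh^d\le(2mh)^d\le16^dN$. For $T=0$ the claim now follows from
$|y_t-f_t|\le\sigma\Theta$.

Let $T>0$. Shift the indices so that $t=0$, and extend $y$ by zero outside the
grid. Take any $\phi$ and $g$ satisfying \eqref{wf} with $\rho=\mu$, and put
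\[
z=y-\phi,\qquad \eta=\max_{|\tau|\le4T}|f_\tau-\phi_\tau|,\qquad
Z=\sqrt N\,\eta+\sigma\Theta .
\]
Since $z_\tau=(f_\tau-\phi_\tau)+\sigma\epsilon_\tau$ for $|\tau|\le4T$, we have
$|z_{j+\cdot}|^*_\infty\le Z$ whenever $|j|\le2T$.

If $\psi$ is feasible for \eqref{opt}, then
$|\psi|_1\le\sqrt N|\psi|_2=\sqrt N|\psi|_2^*\le\sqrt N\kappa\le A$. Therefore
\begin{equation}\label{two}
|(\psi*v)_0|\le\kappa|v|^*_\infty\ \ \text{for every field }v,\qquad
|(1-\psi)*z|_\infty^*\le(1+A)Z .
\end{equation}
The first bound comes from Parseval's identity
$(\psi*v)_0=\sum_\zeta\widetilde\psi(\zeta)\widetilde v(\zeta)$. The second is the
triangle inequality applied to $z-\sum_j\psi_jz_{\cdot-j}$.

The filter $r=g*g\in C_{2T}(\bZ^d)$ is feasible, because
$\widetilde r=\sqrt N\,\widetilde g^{\,2}$ and hence
$|r|_1^*=\sqrt N|g|_2^2\le\kappa$. By \eqref{wf}, $(r*\phi)_\tau=\phi_\tau$ for
$|\tau|\le2T$. This has two consequences. First, by the optimality of $\hp$,
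\[
|(1-\hp)*y|^*_\infty\le|(1-r)*y|^*_\infty=|(1-r)*z|^*_\infty\le(1+A)Z .
\]
Second, $((1-\hp)*\phi)_0=(r*(1-\hp)*\phi)_0$, and therefore
\[
\phi_0-(\hp*y)_0=(r*(1-\hp)*y)_0-(r*(1-\hp)*z)_0-(\hp*z)_0 .
\]
By \eqref{two}, the three terms have moduli at most $\kappa(1+A)Z$,
$\kappa(1+A)Z$ and $\kappa Z$. As $\kappa\le A/\sqrt N$, we get
\[
|f_0-(\hp*y)_0|\le\eta+A(2A+3)\frac Z{\sqrt N}
\le(A+1)(2A+1)\Big[\eta+\frac{\sigma\Theta}{\sqrt N}\Big].
\]
It remains to take the infimum over $\phi$ and to use
$N^{-1/2}\le4^d(nh^d)^{-1/2}$. \qed

\subsection{Proof of Lemma \ref{lepski}}

Suppose that $\Theta\le\omega\sqrt{\ln n}$. By \eqref{win},
$|\hf_n^{h'}(x)-f(x)|\le2C_1S_n(h')$ for all $h'\le h$. Since $S_n$ decreases,
$B_h(x)$ is normal, so $h\le h^+(x)$. The normality of $B_{h^+(x)}(x)$ now gives
\[
|\hf_n(x)-f(x)|\le|\hf_n(x)-\hf_n^h(x)|+|\hf^h_n(x)-f(x)|\le6C_1S_n(h).
\]
If $\Theta>\omega\sqrt{\ln n}$, then $S_n(m^{-1})\le\sigma\Theta=\xi$. Comparing
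with the window of edge $m^{-1}$ instead, we get
$|\hf_n(x)-f(x)|\le4C_1S_n(m^{-1})+|y_t-f_t|\le5C_1\xi$. \qed

\subsection{Proof of Lemma \ref{key}}

Let $w(u,h)=h^b\nu(B_h(u))$. Put $K(u,h)=1/w(u,h)$ if $w(u,h)>1$, and $K(u,h)=0$
otherwise. These are Borel functions. Since $w$ is nondecreasing in $h$, we have
$w\le1$ for $h<H(u)$ and $w>1$ for $h>H(u)$. Hence
\[
\frac{H(u)^{-b-d}}{b+d}=\int_0^\infty\one\{w(u,h)>1\}\,h^{-b-d}\,\frac{dh}h
=\int_0^\infty K(u,h)\,\frac{\nu(B_h(u))}{h^d}\,\frac{dh}h .
\]
Integrate in $u$, write $\nu(B_h(u))=\int\one\{u\in B_h(v)\}\,\nu(dv)$, and
substitute $u=v+h\theta$. By Tonelli's theorem,
\[
\frac1{b+d}\int_{\bR^d}H(u)^{-b-d}\,du=\int_{\bR^d}\nu(dv)\int_{B_1(0)}d\theta
\int_0^\infty K(v+h\theta,h)\,\frac{dh}h .
\]
As $B_1(0)$ has volume $1$, it suffices to bound the innermost integral by $1/b$.

Fix $v$ and $\theta\in B_1(0)$. The cubes $B_h(v+h\theta)=v+hB_1(\theta)$ increase
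with $h$, because $B_1(\theta)$ is convex and contains the origin. So if
$K(v+h_1\theta,h_1)\ne0$, then $w(v+h\theta,h)>(h/h_1)^b$ for all $h\ge h_1$, and
\[
\int_{h_1}^\infty K(v+h\theta,h)\,\frac{dh}h\le
\int_{h_1}^\infty\Big(\frac{h_1}h\Big)^b\,\frac{dh}h=\frac1b .
\]
Let $h_1$ decrease to the infimum of such values. If there are none, the integral
is zero. \qed

\subsection{Proof of Theorem \ref{main}}

Fix $f\in\mathbf F$ and extend the corresponding function $F$ by zero outside $B$.
Put
\[
s=\max\{q,q_*\},\qquad h_0=(\hs/R)^{1/a},\qquad
H(u)=\sup\{h>0:\ h^a\|F\|_{p,B_h(u)}\le\hs\}\quad(u\in\bR^d).
\]
Since $k\ge1$ and $p>d$, we have $a>d/2$ and $s>2$. Moreover $h_0\le H(u)$ because
$\|F\|_{p,B}\le R$, and $h_0\le D$ by \eqref{large}. In both cases of the theorem,
$\lambda=1/q-1/s$ and $2\beta=(k+d/s-d/p)/a=1+(d/s-d/2)/a$. So the right-hand side
of \eqref{bound} equals
\begin{equation}\label{goal}
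P\,\hs\,h_0^{d/s-d/2}\,D^{d/q-d/s}.
\end{equation}

\medskip\noindent{\bf 1$^0$.}
We bound the error at a node $x\in\Gamma_n\cap B_\gamma$ in terms of $H(u)$, where
$u$ is any point of the cell $B_{1/m}(x)$. Let
$h=\frac{1-\gamma}2\min\{H(u),D\}$, so that $B_h(x)\subset B$, and let $h'\le h$.
If $h'\le m^{-1}$, then $\Phi_\mu(f,B_{h'}(x))=0$. Otherwise
$B_{h'}(x)\subset B_{2h'}(u)$ and $2h'<H(u)$, so \eqref{bias} gives
\[
\Phi_\mu(f,B_{h'}(x))\le(h')^{k-d/p}\|F\|_{p,B_{2h'}(u)}
\le(h')^{k-d/p}\,\hs\,(2h')^{-a}\le S_n(h').
\]
Thus Lemma~\ref{lepski} applies. With $C_2=6C_1\omega(2/(1-\gamma))^{d/2}$, it
yields
\begin{equation}\label{point}
|\hf_n(x)-f(x)|\le C_2\big[\hs H(u)^{-d/2}+\hs D^{-d/2}+\xi\big].
\end{equation}

\medskip\noindent{\bf 2$^0$.}
Next,
\begin{equation}\label{norm}
\|H^{-d/2}\|_{s,\bR^d}\le3h_0^{d/s-d/2}.
\end{equation}
For $s=\infty$ this follows from $H\ge h_0$. If $s<\infty$, then $p<\infty$, and
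$H$ is the function of Lemma~\ref{key} for $\nu(du)=(F(u)/\hs)^p\,du$ and $b=ap$.
Here $\nu(\bR^d)\le h_0^{-b}$, $b>d/2$ and $b+d=dq_*/2\le ds/2$. Consequently
\[
\int_{\bR^d}(h_0/H)^{ds/2}\,du\le\int_{\bR^d}(h_0/H)^{b+d}\,du\le3h_0^d,
\]
which implies \eqref{norm}.

\medskip\noindent{\bf 3$^0$.}
The cells $B_{1/m}(x)$, $x\in\Gamma_n\cap B_\gamma$, are disjoint and have volume
$m^{-d}$. Their union $U$ has volume at most $(D+m^{-1})^d\le(2D)^d$. The quantity
$|\hf_n-f|_{q,B_\gamma}$ is the $L_q(U)$-norm of the step function equal to
$|\hf_n(x)-f(x)|$ on the cell of $x$. By H\"older's inequality, \eqref{point} and
\eqref{norm},
\[
|\hf_n-f|_{q,B_\gamma}\le C_2(2D)^{d/q-d/s}
\Big[3\hs h_0^{d/s-d/2}+(2D)^{d/s}\big(\hs D^{-d/2}+\xi\big)\Big].
\]
By \eqref{xi} and $D\le1$, we have $(E\xi^2)^{1/2}\le\hs D^{-d/2}$. Also
$D^{d/s-d/2}\le h_0^{d/s-d/2}$, because $s>2$ and $h_0\le D$. Minkowski's
inequality now gives
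\[
\Big(E\,|\hf_n-f|^2_{q,B_\gamma}\Big)^{1/2}
\le5\cdot2^dC_2\,\hs\,h_0^{d/s-d/2}D^{d/q-d/s}.
\]
Since $5\cdot2^dC_2=P$, this is \eqref{goal}. \qed

\end{document}
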